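\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Properness and Sasakian-Einstein metrics]{A short proof of the properness criterion for Sasakian-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xi Zhang's theorem that, in the absence of nontrivial Hamiltonian holomorphic vector fields, a Sasakian-Einstein metric exists exactly when the Ding functional, or the $K$-energy, is proper. The linear Moser-Trudinger type inequality comes directly from one integral estimate along the continuity path, with constants depending only on the dimension and the first basic eigenvalue. Neither the Ricci flow nor pluripotential theory is used.
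\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold $(M,g)$ of dimension $2m+1$ is Sasakian when its metric cone is K\"ahler, and Sasakian-Einstein when $g$ is also Einstein. Throughout, $M$ is compact and connected. We write $(\xi,\eta,\Phi,g)$ for the Sasakian structure, where $\xi$ is the Reeb field and $\eta$ the contact form. The orbits of $\xi$ form a transversely K\"ahler foliation $\mathcal F_\xi$. A second Sasakian structure is \emph{compatible} with the given one if it shares $\xi$ and the transverse holomorphic structure. A compatible Einstein structure can exist only if $(m+1)[d\eta]_B=2\pi c_1^B(M,\mathcal F_\xi)$.

The transverse K\"ahler forms of the compatible structures are described by a space $\cH$ of potentials. It carries Aubin's functionals $I$ and $J$, the Ding functional $F$ and Mabuchi's $K$-energy $\cV$, which we recall in Section 3. The functional $F$ is \emph{proper} if $\limsup F(\phi_i)=+\infty$ for every sequence in $\cH$ with $J(\phi_i)\to+\infty$, and likewise for $\cV$. Our purpose is to give a simpler proof of the following result of Zhang \cite[Main Theorem and Theorem 6.1]{Z}.

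\begin{mainthm}
Let $(M,\xi,\eta,\Phi,g)$ be a compact Sasakian manifold such that $(m+1)[d\eta]_B=2\pi c_1^B(M,\mathcal F_\xi)$. Assume that every Hamiltonian holomorphic vector field is trivial. Then the following are equivalent.
\begin{enumerate}
\item There is a compatible Sasakian-Einstein structure.
\item There are constants $\delta,C>0$ such that $F\ge\delta J-C$ on $\cH$.
\item $F$ is proper on $\cH$.
\item $\cV$ is proper on $\cH$.
\end{enumerate}
\end{mainthm}

The difficult implication is $(1)\Rightarrow(2)$, and we know of two earlier approaches to it. The first is due to Tian \cite{T}, Tian and Zhu \cite{TZ}, and Phong, Song, Sturm and Weinkove \cite{PSSW} in the K\"ahler case, and it is the one followed in \cite{Z}. Given $\phi\in\cH$, one runs the continuity path $u_t$ of Bando and Mabuchi \cite{BM}, twisted by $\phi$, backwards from the Einstein metric at $t=1$. The problem is to bound $u_t$ on an interval $[1-\delta,1]$ that does not depend on $\phi$. In those papers $u_t$ is smoothed by the Ricci flow, a H\"older estimate is proved for the new Ricci potential, and a quantitative implicit function theorem is applied. This gives an interval that shrinks as $\phi$ grows, and hence a sublinear inequality. A further argument turns that inequality into a linear one.

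The second approach is that of Darvas and Rubinstein \cite{DR}, which also allows automorphisms. Its last step is a brief argument by contradiction. That step rests on the finite energy completion of $\cH$, convexity along weak geodesics, a compactness theorem, the regularity of weak minimizers and the uniqueness of Einstein metrics. For this theory on Sasakian manifolds, see van Coevering \cite{vC}, He \cite{He}, and He and Li \cite{HL}.

We keep the backward path, and bound it on a uniform interval in a single step. Let $\mu$ be the normalized volume of the Einstein metric, and let $e^f\mu$ be that of the metric with potential $u=u_t$. The two errors made in linearizing the Monge-Amp\`ere equation are
\[
\Delta u-f\qquad\text{and}\qquad e^f-1-f .
\]
Both are nonnegative, and both have integral $-\int f\,d\mu$. So their $L^1$ norms are known, although we have no bound on the second derivatives of $u$. Pairing them with $u$ and using the Poincar\'e inequality, we obtain
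\begin{equation}\label{intro}
I(u)\le\frac{\lambda}{\lambda-1}\,\Osc(u)\,\bigl(I(u)+C(m)(1-t)\bigr),
\end{equation}
where $\lambda>1$ is the first basic eigenvalue of the Einstein metric. The function $\phi$ does not appear here. For $t$ near $1$, a small oscillation forces $I(u)$ to be of order $1-t$, and this in turn forces a still smaller oscillation. Hence the path cannot leave a fixed neighbourhood of the Einstein metric, and (2) follows.

The estimate \eqref{intro} and this use of it are, to our knowledge, new. The other ingredients are classical. The variational formulas in Section 4 go back to Bando and Mabuchi \cite{BM} and Ding \cite{D}, and the implication from properness to existence to Ding and Tian (see \cite{T}). The reduction of (2) to a bound on the path is taken from \cite{T,PSSW}. We include proofs of all these steps. Apart from basic Sasakian geometry and the Bochner formula, we quote only the transverse Calabi-Yau theory (Proposition \ref{CY}), Myers' theorem and the Li-Yau Harnack inequality. The uniqueness of Sasakian-Einstein metrics is not needed.

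Section 2 fixes notation and proves a mean value inequality, and Section 3 applies it to the energy functionals. Section 4 treats the continuity path and shows that properness implies existence. The estimate \eqref{intro} is proved in Section 5, and the Main Theorem in Section 6.

\section{Preliminaries on Sasakian manifolds}

\subsection{Transverse K\"ahler potentials}
We refer to \cite{BG,FOW} for the facts in this subsection. Unless stated otherwise, functions are smooth, real and basic (that is, $\xi$-invariant), and integrals are over $M$. Put
\[
\omega=(m+1)\,d\eta,\qquad d^c=\tfrac{\sqrt{-1}}2(\bar\partial_B-\partial_B),\qquad
\cH=\{u:\ \omega_u:=\omega+dd^cu>0\},
\]
where positivity is meant transversally. We always assume that $[\omega]_B=2\pi c_1^B(M,\mathcal F_\xi)$.

Each $u\in\cH$ defines a compatible Sasakian structure with contact form $\eta_u=\eta+\frac1{m+1}d^cu$. We denote its metric by $g_u$ and its transverse Ricci form by $\rho_u$. By the transverse $\partial\bar\partial$-lemma \cite{EK}, the contact form $\eta'$ of any compatible structure satisfies $(m+1)d\eta'=\omega_u$ for some $u\in\cH$. That structure is Einstein if and only if $\rho_u=\omega_u$.

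The Riemannian measure of $g_u$, normalized to have mass one, is
\[
d\mu_u=V^{-1}\omega_u^m\wedge\eta,\qquad V=\int\omega^m\wedge\eta .
\]
Let $\mu=\mu_0$. Write $\rho_0=\omega+dd^ch$, where $h$ is normalized so that $d\nu=e^hd\mu$ has mass one. Then
\begin{equation}\label{ricci}
\rho_u=\omega-dd^c\log\frac{d\mu_u}{d\nu}.
\end{equation}
Set $\Delta_uv=\tr_{\omega_u}dd^cv$ and $\Delta=\Delta_0$. On basic functions the Riemannian Laplacian of $g_u$ is $4(m+1)\Delta_u$. The operator $\Delta_u$ is symmetric in $L^2(\mu_u)$, and
\begin{equation}\label{dirichlet}
-\int v\,\Delta_uv\,d\mu_u=\frac mV\int dv\wedge d^cv\wedge\omega_u^{m-1}\wedge\eta .
\end{equation}
Along a path in $\cH$, the derivative of $d\mu_u$ is $\Delta_u\dot u\,d\mu_u$.

A Hamiltonian holomorphic vector field is determined by a complex basic function $\psi$ whose transverse $(1,0)$-gradient $X$ is holomorphic. It is trivial, that is, a constant multiple of $\xi$, when $\psi$ is constant. The absence of nontrivial ones does not depend on the choice of $\omega_u$, since passing from $\omega$ to $\omega_u$ only replaces $\psi$ by $\psi+Xu$.

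\subsection{Transverse elliptic theory}
We use the following transverse versions of the Fredholm alternative, Yau's theorem, and the higher order estimates of Aubin and Yau. See El Kacimi-Alaoui \cite{EK} and Yau \cite{Y}, and also \cite{FOW,NS}.

\begin{proposition}\label{CY}
\textup{(a)} Let $u\in\cH$, $k\ge0$ and $0<\alpha<1$. If $t$ is not an eigenvalue of $-\Delta_u$ on basic functions, then $\Delta_u+t:C_B^{k+2,\alpha}\to C_B^{k,\alpha}$ is an isomorphism of basic H\"older spaces.

\textup{(b)} There is $u\in\cH$ with $\mu_u=\nu$.

\textup{(c)} Fix $\phi\in\cH$. Suppose that $u_i\in\cH$ are uniformly bounded and satisfy $d\mu_{u_i}=e^{-t_iu_i-(1-t_i)\phi}d\nu$ with $t_i\in[0,1]$. Then a subsequence converges smoothly to an element of $\cH$.
\end{proposition}

Let $\lambda(u)$ be the least positive eigenvalue of $-\Delta_u$ on basic functions. The next lemma is the usual Lichnerowicz-Matsushima argument; compare \cite[Theorem 5.1]{FOW}.

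\begin{lemma}\label{eigen}
If $\rho_u\ge t\omega_u$, then $\lambda(u)\ge t$. The inequality is strict if $\rho_u>t\omega_u$, or if every Hamiltonian holomorphic vector field is trivial.
\end{lemma}

\begin{proof}
Let $X\not\equiv0$ be the transverse $(1,0)$-gradient of an eigenfunction for $\lambda(u)$. With norms taken for $\omega_u$, the Bochner-Kodaira formula reads
\[
\lambda(u)\int|X|^2d\mu_u=\int|\bar\partial_BX|^2d\mu_u+\int\Ric^T(X,\bar X)\,d\mu_u .
\]
Hence $\lambda(u)\ge t$. Equality forces $\bar\partial_BX=0$ and $\Ric^T(X,\bar X)=t|X|^2$.
\end{proof}

\subsection{A mean value inequality}
Any $u,\phi\in\cH$ satisfy $\Delta_u(\phi-u)\ge-m$. Green's formula for $g_u$ therefore gives a constant $C(u)$, independent of $\phi$, such that
\begin{equation}\label{green}
\sup(\phi-u)-\int(\phi-u)\,d\mu_u\le C(u).
\end{equation}
A lower Ricci bound makes this estimate uniform in $u$, as in \cite{BM}. The use of a $\mathcal D$-homothety for this purpose is due to Sekiya \cite{Se}; see also \cite{NS}. Put
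\[
K(s)=2^{m+1/2}e^{\pi^2/(4s)},\qquad C_0=8m(m+1)K(1).
\]

\begin{lemma}\label{mean}
Let $u,\phi\in\cH$, and suppose that $\rho_u\ge t\omega_u$ with $t>0$. Put $v=\phi-u$ and $\bar v=\int v\,d\mu_u$. Then
\begin{align}
\sup v-\bar v&\le C_0/t,\label{mean1}\\
\sup v-\bar v&\le K(s)\int|v-\bar v|\,d\mu_u+C_0s/t\qquad\text{for all }s>0.\label{mean2}
\end{align}
\end{lemma}

\begin{proof}
The metric $\hat g=tg_u+t(t-1)\eta_u\otimes\eta_u$ is Sasakian, with contact form $t\eta_u$. The hypothesis says that $\Ric^T\ge(2m+2)\hat g^T$. Every Sasakian metric has $\Ric(\xi,\cdot)=2m\eta$, and $\Ric=\Ric^T-2g^T$ on the contact bundle. Thus $\Ric_{\hat g}\ge2m\hat g$, and Myers' theorem bounds the diameter of $\hat g$ by $\pi$. The normalized measure of $\hat g$ is $\mu_u$, and
\[
\Delta_{\hat g}v=\frac{4(m+1)}t\Delta_uv\ge-A,\qquad A:=\frac{4m(m+1)}t .
\]

The Li-Yau inequality \cite[\S2]{LY} states that a positive solution $p$ of the heat equation on a closed $n$-manifold with $\Ric\ge0$ satisfies
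\[
p(y,s)\le2^{n/2}e^{d(y,z)^2/(4s)}\,p(z,2s).
\]
So the heat kernel of $\hat g$ relative to $\mu_u$ satisfies $p_s(x,y)\le K(s)p_{2s}(x,z)$ for all $x,y,z$. Integrating in $z$ gives $p_s\le K(s)$, and integrating in $y$ gives $p_2\ge1/K(1)$.

Since $\Delta_{\hat g}v\ge-A$, we have
\[
v(x)\le\int p_s(x,y)v(y)\,d\mu_u(y)+As .
\]
Subtracting $\bar v$ and using $p_s\le K(s)$ gives \eqref{mean2}. Now take $s=2$, let $x$ be a maximum point of $v$, and subtract $\sup v$. This gives $0\le(\bar v-\sup v)/K(1)+2A$, which is \eqref{mean1}.
\end{proof}

\section{Energy functionals}

The Monge-Amp\`ere energy
\[
E(u)=\frac1{(m+1)V}\sum_{j=0}^m\int u\,\omega_u^j\wedge\omega^{m-j}\wedge\eta
\]
has derivative $\int\dot u\,d\mu_u$ along a path in $\cH$. Aubin's functionals with base point $u$ are
\[
I(u,\phi)=\int(\phi-u)(d\mu_u-d\mu_\phi),\qquad
J(u,\phi)=\int(\phi-u)\,d\mu_u-E(\phi)+E(u).
\]
Note that $I$ is symmetric. We abbreviate $I(\phi)=I(0,\phi)$ and $J(\phi)=J(0,\phi)$. With $w=\phi-u$, integration by parts gives the familiar expressions
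\begin{equation}\label{sums}
\begin{gathered}
I(u,\phi)=\sum_{j=0}^{m-1}e_j,\qquad J(u,\phi)=\sum_{j=0}^{m-1}\frac{j+1}{m+1}\,e_j,\\
e_j=\frac1V\int dw\wedge d^cw\wedge\omega_u^j\wedge\omega_\phi^{m-1-j}\wedge\eta\ \ge0 .
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{IJ}
0\le J(u,\phi)\le I(u,\phi)\le(m+1)J(u,\phi).
\end{equation}
The Ding functional is
\[
F(u)=-E(u)-\log\int e^{-u}d\nu .
\]
The $K$-energy $\cV$ vanishes at $0$ and has derivative $-\int\dot u\,\tr_{\omega_u}(\rho_u-\omega_u)\,d\mu_u$ along a path.

Our normalization differs from that of \cite{Z} only by constant factors. A potential $\varphi$ there corresponds to $u=(m+1)\varphi$, and
\[
J(u)=(m+1)J_{d\eta}(\varphi),\qquad F(u)=(m+1)F_{d\eta}(\varphi),\qquad \cV(u)=\tfrac12\cV_{d\eta}(\varphi).
\]

We first recall the standard comparison between $\cV$ and $F$.

\begin{lemma}\label{VF}
On $\cH$ we have $\cV\ge F+\int h\,d\mu$.
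\end{lemma}

\begin{proof}
Let $k=u+\log(d\mu_u/d\nu)$, so that $\rho_u-\omega_u=-dd^ck$ by \eqref{ricci}. Then
\[
\cV(u)=\int k\,d\mu_u-E(u)+\int h\,d\mu,
\]
because both sides vanish at $u=0$ and have derivative $\int\dot u\,\Delta_uk\,d\mu_u$. By Jensen's inequality, $\int k\,d\mu_u\ge-\log\int e^{-k}d\mu_u=-\log\int e^{-u}d\nu$.
\end{proof}

The mean value inequality has the following consequences.

\begin{lemma}\label{osc}
If $u,\phi\in\cH$ and $\rho_u\ge t\omega_u$ with $t>0$, then
\begin{gather}
\Osc(u-\phi)\le I(u,\phi)+C(\phi)+C_0/t,\label{osc1}\\
J(\phi)-J(u)-J(u,\phi)=\int(\phi-u)(d\mu-d\mu_u)\le C_0/t.\label{triangle}
\end{gather}
\end{lemma}

\begin{proof}
To get \eqref{osc1}, exchange $u$ and $\phi$ in \eqref{green} and add the result to \eqref{mean1}. The equality in \eqref{triangle} follows from the definition of $J$. The inequality follows from \eqref{mean1}, since $\int(\phi-u)\,d\mu\le\sup(\phi-u)$.
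\end{proof}

\begin{lemma}\label{small}
For each $a>0$ there is $\varepsilon=\varepsilon(m,a)>0$ with the following property. If $\rho_0\ge\frac12\omega$, $\rho_u\ge\frac12\omega_u$ and $I(u)\le\varepsilon$, then $\Osc(u)<a$.
\end{lemma}

\begin{proof}
By \eqref{dirichlet} and \eqref{sums}, both $-\int u\Delta u\,d\mu$ and $-\int u\Delta_uu\,d\mu_u$ are at most $mI(u)$. By Lemma \ref{eigen}, the variance of $u$ is then at most $2mI(u)$ for each of the measures $\mu$ and $\mu_u$. Apply \eqref{mean2} with $t=\frac12$ to the pairs $(0,u)$ and $(u,0)$, and add. This yields
\[
\Osc(u)\le I(u)+2K(s)\sqrt{2mI(u)}+4C_0s .
\]
Take $s=a/(8C_0)$, and then take $\varepsilon$ small.
\end{proof}

\section{The transverse Monge-Amp\`ere equation}

For a fixed $\phi\in\cH$ and $0<t\le1$, consider the equation
\begin{equation}\label{MA}
d\mu_u=e^{-tu-(1-t)\phi}\,d\nu,\qquad u\in\cH .
\end{equation}
By \eqref{ricci}, a solution satisfies
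\begin{equation}\label{twist}
\rho_u=t\omega_u+(1-t)\omega_\phi\ge t\omega_u ,
\end{equation}
and the inequality is strict when $t<1$. A solution at $t=1$ is Sasakian-Einstein.

\begin{lemma}\label{cont}
\textup{(a)} A solution of \eqref{MA} at $\tau\in(0,1)$ lies in a smooth family of solutions, defined for $t$ near $\tau$, which contains all nearby solutions. The same holds at $\tau=1$ if every Hamiltonian holomorphic vector field is trivial.

\textup{(b)} Let $u_t$ be a smooth family of solutions on an open interval with an endpoint $\tau\in(0,1]$. Suppose that $I(u_t,\psi)$ is bounded for some fixed $\psi\in\cH$. Then \eqref{MA} has a solution at $\tau$. If $\tau<1$, the family extends smoothly across $\tau$.
\end{lemma}

\begin{proof}
(a) The linearization of $u\mapsto\log(d\mu_u/d\nu)+\tau u$ is $\Delta_u+\tau$. It is invertible by \eqref{twist}, Lemma \ref{eigen} and Proposition \ref{CY}(a). The implicit function theorem and elliptic regularity give the claim.

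(b) By \eqref{osc1}, $\Osc(u_t)$ stays bounded as $t\to\tau$. Since $\mu_{u_t}$ and $\nu$ have the same mass, $tu_t+(1-t)\phi$ vanishes somewhere. Hence $\|u_t\|_{C^0}$ stays bounded too. By Proposition \ref{CY}(c), $u_t$ converges smoothly along some sequence $t_i\to\tau$ to a solution at $\tau$. If $\tau<1$, the family that (a) provides through this limit contains $u_{t_i}$ for large $i$. By local uniqueness it extends the given family.
\end{proof}

\begin{lemma}\label{var}
Let $u_t$ be a smooth family of solutions of \eqref{MA}, and put $G(t)=J(u_t,\phi)$. Then
\[
G'\ge0,\qquad \frac d{dt}\cV(u_t)=-(1-t)G',\qquad
\frac d{dt}\Bigl(t\bigl(E(u_t)-E(\phi)\bigr)\Bigr)=G .
\]
\end{lemma}

\begin{proof}
Write $u=u_t$ and $w=u-\phi$, so that $G=E(u)-E(\phi)-\int w\,d\mu_u$. Differentiating \eqref{MA} gives
\begin{equation}\label{lin}
\Delta_u\dot u+t\dot u=-w .
\end{equation}
Therefore
\[
G'=-\int w\,\Delta_u\dot u\,d\mu_u=\int(\Delta_u\dot u+t\dot u)\,\Delta_u\dot u\,d\mu_u ,
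\]
which is nonnegative because $\lambda(u)\ge t$. By \eqref{twist} we have $\rho_u-\omega_u=-(1-t)dd^cw$. So the derivative of $\cV(u_t)$ is $(1-t)\int\dot u\,\Delta_uw\,d\mu_u=-(1-t)G'$. Finally, integrating \eqref{lin} gives $t\int\dot u\,d\mu_u=-\int w\,d\mu_u$, and the third formula follows.
\end{proof}

Following the path forwards gives existence.

\begin{theorem}\label{exist}
If $\cV$ is proper on $\cH$, then there is a compatible Sasakian-Einstein structure.
\end{theorem}

\begin{proof}
Take $u\in\cH$ with $\mu_u=\nu$. For small $t_0>0$ the function $\phi=-t_0u/(1-t_0)$ belongs to $\cH$, and with this $\phi$ the function $u$ solves \eqref{MA} at $t_0$. By Lemma \ref{cont}(a) it extends to a smooth family $u_t$ on a maximal interval $[t_0,\tau)$ with $\tau\le1$. By Lemma \ref{var}, $\cV(u_t)$ is nonincreasing. Properness then bounds $J(u_t)$, and \eqref{IJ} bounds $I(u_t)$. Lemma \ref{cont}(b) with $\psi=0$ shows that $\tau=1$ and that \eqref{MA} has a solution at $t=1$.
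\end{proof}

Following it backwards gives a lower bound for $F$.

\begin{proposition}\label{back}
Suppose that $\rho_0=\omega$, so that $\nu=\mu$, and that every Hamiltonian holomorphic vector field is trivial. Let $\phi\in\cH$ satisfy $\int e^{-\phi}d\mu=1$. Then \eqref{MA} has a smooth family of solutions $u_t$, $0<t\le1$, with $u_1=0$, and
\begin{equation}\label{ding}
F(\phi)\ge\int_0^1J(u_t,\phi)\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{cont}(a) starts the family at $u_1=0$. As long as it exists, \eqref{IJ} and Lemma \ref{var} give
\[
I(u_t,\phi)\le(m+1)G(t)\le(m+1)G(1)=(m+1)J(\phi).
\]
By Lemma \ref{cont}(b) with $\psi=\phi$, it exists on all of $(0,1]$.

Since $\int e^{-t(u_t-\phi)}e^{-\phi}d\mu=1=\int e^{-\phi}d\mu$, we have $\sup(u_t-\phi)\ge0$. Hence, by \eqref{green} and \eqref{IJ},
\[
E(u_t)-E(\phi)=\int(u_t-\phi)\,d\mu_\phi-J(\phi,u_t)\ge-C(\phi)-(m+1)J(\phi).
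\]
This lower bound does not depend on $t$. The last formula of Lemma \ref{var} gives
\[
F(\phi)=-E(\phi)=\tau\bigl(E(u_\tau)-E(\phi)\bigr)+\int_\tau^1G(t)\,dt ,
\]
and \eqref{ding} follows on letting $\tau\to0$.
\end{proof}

\section{A uniform estimate near the Einstein metric}

In this section $\rho_0=\omega$, and every Hamiltonian holomorphic vector field is trivial. Thus $\nu=\mu$, and $\lambda:=\lambda(0)>1$ by Lemma \ref{eigen}.

\begin{proposition}\label{key}
Let $u$ solve \eqref{MA} for some $\phi\in\cH$ and some $t\in[\frac12,1]$. Then
\[
I(u)\le\frac\lambda{\lambda-1}\,\Osc(u)\,\bigl(I(u)+3C_0(1-t)\bigr).
\]
\end{proposition}

\begin{proof}
Put $f=\log(d\mu_u/d\mu)=-tu-(1-t)\phi$, and define
\[
P=\Delta u-f,\qquad Q=e^f-1-f,\qquad H=-\int f\,d\mu .
\]
If $\kappa_1,\dots,\kappa_m$ are the eigenvalues of $\omega_u$ relative to $\omega$, then $P=\sum_i(\kappa_i-1-\log\kappa_i)$. Hence
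\begin{equation}\label{PQ}
P\ge0,\qquad Q\ge0,\qquad\int P\,d\mu=\int Q\,d\mu=H .
\end{equation}
By Jensen's inequality, $\int f\,d\mu_u\ge0$. Writing $f=-u-(1-t)(\phi-u)$ and using \eqref{triangle}, we get
\begin{equation}\label{H}
\begin{split}
H\le\int f\,(d\mu_u-d\mu)&=I(u)+(1-t)\int(\phi-u)(d\mu-d\mu_u)\\
&\le I(u)+2C_0(1-t).
\end{split}
\end{equation}

Let $a=\Osc(u)$ and $v=u-\int u\,d\mu$, so that $|v|\le a$. Denote the norm of $L^2(\mu)$ by $\|\cdot\|$. The estimate \eqref{mean1} for the Einstein metric gives $\int(\sup\phi-\phi)\,d\mu\le C_0$. Since $v$ has mean zero,
\begin{equation}\label{vf}
-\int vf\,d\mu=t\|v\|^2+(1-t)\int v\,(\phi-\sup\phi)\,d\mu\le\|v\|^2+aC_0(1-t).
\end{equation}
By \eqref{PQ}, both $|\int vP\,d\mu|$ and $|\int vQ\,d\mu|$ are at most $aH$. Set $R=a\bigl(I(u)+3C_0(1-t)\bigr)$. Then \eqref{H} and \eqref{vf} give
\begin{align*}
\lambda\|v\|^2\le-\int v\,\Delta u\,d\mu&=-\int vf\,d\mu-\int vP\,d\mu\le\|v\|^2+R,\\
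I(u)=\int v\,(1-e^f)\,d\mu&=-\int vf\,d\mu-\int vQ\,d\mu\le\|v\|^2+R .
\end{align*}
The first line shows that $\|v\|^2\le R/(\lambda-1)$. The second then shows that $I(u)\le\lambda R/(\lambda-1)$.
\end{proof}

\begin{corollary}\label{trap}
There is $\delta=\delta(m,\lambda)\in(0,\frac12]$ such that, for every $\phi$, the family of Proposition \ref{back} satisfies $\Osc(u_t)<1$ for $1-\delta\le t\le1$.
\end{corollary}

\begin{proof}
Let $a=(\lambda-1)/(2\lambda)<1$. Take $\varepsilon=\varepsilon(m,a)$ from Lemma \ref{small}, and put $\delta=\min\{\frac12,\varepsilon/(3C_0)\}$. Suppose that $\Osc(u_t)=a$ for some $t\in[1-\delta,1]$. Proposition \ref{key} gives $I(u_t)\le3C_0(1-t)\le\varepsilon$. Lemma \ref{small} then gives $\Osc(u_t)<a$, a contradiction. The function $t\mapsto\Osc(u_t)$ is continuous and vanishes at $t=1$, so it stays below $a$ on $[1-\delta,1]$.
\end{proof}

\section{The Moser-Trudinger type inequality}

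\begin{theorem}\label{MT}
Let $(M,\xi,\eta,\Phi,g)$ be a compact Sasakian-Einstein manifold on which every Hamiltonian holomorphic vector field is trivial. Then
\[
F(\phi)\ge\delta\,\bigl(J(\phi)-2C_0-1\bigr)\qquad\text{for all }\phi\in\cH .
\]
Here $C_0$ depends only on $m$, and $\delta>0$ depends only on $m$ and the first basic eigenvalue of $g$.
\end{theorem}

\begin{proof}
Adding a constant to $\phi$ changes neither side, so we may assume that $\int e^{-\phi}d\mu=1$. Take $u_t$ from Proposition \ref{back} and $\delta$ from Corollary \ref{trap}. For $t\in[1-\delta,1]$ we have $J(u_t)\le I(u_t)\le\Osc(u_t)<1$, so \eqref{triangle} gives
\[
J(u_t,\phi)\ge J(\phi)-1-2C_0 .
\]
For the remaining values of $t$ we have $J(u_t,\phi)\ge0$. Insert these two bounds in \eqref{ding}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The implication $(2)\Rightarrow(3)$ is clear, $(3)\Rightarrow(4)$ follows from Lemma \ref{VF}, and $(4)\Rightarrow(1)$ is Theorem \ref{exist}.

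Assume (1), and choose $u\in\cH$ with $\rho_u=\omega_u$. By \eqref{ricci}, after adding a constant to $u$ we have $d\mu_u=e^{-u}d\nu$. Take the Sasakian-Einstein metric $g_u$ as the reference. The potential of $\omega_\phi$ becomes $\phi-u$, and its Monge-Amp\`ere energy becomes $E(\phi)-E(u)$. Its Ding and Aubin functionals are therefore $F(\phi)-F(u)$ and $J(u,\phi)$. Theorem \ref{MT}, followed by \eqref{triangle} with $t=1$, gives
\[
F(\phi)-F(u)\ge\delta\bigl(J(u,\phi)-2C_0-1\bigr)\ge\delta\bigl(J(\phi)-J(u)-3C_0-1\bigr)
\]
for all $\phi\in\cH$. This is (2).
\end{proof}

\begin{remark}
By Lemma \ref{VF}, the linear lower bound in (2) holds for $\cV$ as well. The whole argument also applies to a Fano manifold without nonzero holomorphic vector fields, with a constant rescaling in place of the $\mathcal D$-homothety. It then proves the inequality of \cite[Theorem 1]{PSSW}.
\end{remark}

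\begin{thebibliography}{99}

\bibitem{BM} S. Bando and T. Mabuchi, \emph{Uniqueness of Einstein K\"ahler metrics modulo connected group actions}, Algebraic Geometry, Sendai 1985, Adv. Stud. Pure Math. 10 (1987), 11--40.

\bibitem{BG} C. P. Boyer and K. Galicki, \emph{Sasakian Geometry}, Oxford University Press, 2008.

\bibitem{DR} T. Darvas and Y. A. Rubinstein, \emph{Tian's properness conjectures and Finsler geometry of the space of K\"ahler metrics}, J. Amer. Math. Soc. 30 (2017), 347--387.

\bibitem{D} W.-Y. Ding, \emph{Remarks on the existence problem of positive K\"ahler-Einstein metrics}, Math. Ann. 282 (1988), 463--471.

\bibitem{EK} A. El Kacimi-Alaoui, \emph{Op\'erateurs transversalement elliptiques sur un feuilletage riemannien et applications}, Compositio Math. 73 (1990), 57--106.

\bibitem{FOW} A. Futaki, H. Ono and G. Wang, \emph{Transverse K\"ahler geometry of Sasaki manifolds and toric Sasaki-Einstein manifolds}, J. Differential Geom. 83 (2009), 585--635.

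\bibitem{He} W. He, \emph{Scalar curvature and properness on Sasaki manifolds}, arXiv:1802.03841.

\bibitem{HL} W. He and J. Li, \emph{Geometrical pluripotential theory on Sasaki manifolds}, arXiv:1803.00687.

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem{NS} Y. Nitta and K. Sekiya, \emph{Uniqueness of Sasaki-Einstein metrics}, Tohoku Math. J. 64 (2012), 453--468.

\bibitem{PSSW} D. H. Phong, J. Song, J. Sturm and B. Weinkove, \emph{The Moser-Trudinger inequality on K\"ahler-Einstein manifolds}, Amer. J. Math. 130 (2008), 1067--1085.

\bibitem{Se} K. Sekiya, \emph{On the uniqueness of Sasaki-Einstein metrics}, arXiv:0906.2665.

\bibitem{T} G. Tian, \emph{K\"ahler-Einstein metrics with positive scalar curvature}, Invent. Math. 130 (1997), 1--37.

\bibitem{TZ} G. Tian and X. Zhu, \emph{A nonlinear inequality of Moser-Trudinger type}, Calc. Var. Partial Differential Equations 10 (2000), 349--354.

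\bibitem{vC} C. van Coevering, \emph{Monge-Amp\`ere operators, energy functionals, and uniqueness of Sasaki-extremal metrics}, arXiv:1511.09167.

\bibitem{Y} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\bibitem{Z} X. Zhang, \emph{Energy properness and Sasakian-Einstein metrics}, Comm. Math. Phys. 306 (2011), 229--260; arXiv:1007.2626.

\end{thebibliography}

\end{document}
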